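\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hin}{h_{\rm in}}

\title{Uniqueness and sharp existence ranges for\\ self-similar lifting in the thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuesta, Kn\"upfer and Vel\'azquez constructed even self-similar solutions of
\[
 h_t+(h^mh_{xxx})_x=0
\]
that lift the zero of the cone $a|x|$ for $m\in(0,4]$, and asked whether they are unique. We prove that they are. More generally, for $m>0$ and $\beta\ge1$, the data $a|x|^\beta$ admit an even self-similar lifting solution if and only if $\beta<\min\{2,4/m\}$, and there is never more than one. For $m\le4$ the existence criterion extends to all $\beta>\frac12$. We also treat cones with two different slopes: for $m\in(0,4)$, a positive self-similar solution exists for every pair of slopes if and only if $m\ge\frac12$. The uniqueness proof uses a new energy inequality, which bounds the oscillations of the flux well enough for a comparison argument to apply.

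\medskip
\noindent\textbf{Short title:} Uniqueness of self-similar lifting.
\end{abstract}

\section{Introduction}

The subject of this paper is the thin-film equation
\begin{equation}\label{tfe}
 h_t+(h^mh_{xxx})_x=0,\qquad x\in\R,\ t>0,
\end{equation}
with mobility exponent $m>0$. We ask when an isolated zero of the initial height can be lifted in a self-similar way, and whether this can happen in more than one way. The model data are
\[
 \hin(x)=a|x|^\beta\qquad\text{and}\qquad \hin(x)=a_+x_++a_-x_-,
\]
where $a,a_\pm>0$ and $x_\pm=\max\{\pm x,0\}$. We assume $\beta>\frac12$, which is the condition for $|x|^\beta\in H^1_{\rm loc}(\R)$. The second family describes two droplets with contact angles $a_\pm$ at the moment when they meet.

Equation \eqref{tfe} governs the height of a viscous film driven by surface tension. The exponents $m=3$, $m=2$ and $m=1$ correspond to no slip, Navier slip and Hele-Shaw flow. Non-negative weak solutions were constructed in \cite{BF,BBD,BP}. They are in general not unique, and \eqref{tfe} has no comparison principle. The solutions considered here are classical for positive times.

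\begin{definition}[Self-similar lifting]\label{def-lift}
Let $\hin$ be homogeneous of degree $\beta$. A self-similar lifting solution with initial data $\hin$ is a smooth positive solution of \eqref{tfe} such that
\[
 h(x,t)=\mu^{-\beta}h(\mu x,\mu^{4-m\beta}t)\qquad\text{for all }\mu>0,
\]
and $h(\cdot,t)\to\hin$ locally uniformly as $t\to0$.
\end{definition}

The closest earlier work is that of Cuesta, Kn\"upfer and Vel\'azquez \cite{CKV}. They proved that the symmetric cone $a|x|$ admits an even solution of this type for $m\in(0,4)$, and an exponentially self-similar one for $m=4$. They left open whether this solution is unique, and whether the data $|x|^\beta$ can be lifted self-similarly. For $m=3$, Hern\'andez-S\'anchez, Lubbers, Eddi and Snoeijer \cite{HLES} had computed the profiles for equal and unequal slopes and found agreement with coalescence experiments. Their work is numerical and contains no proof of existence or uniqueness.

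Other related results concern different situations. Source-type solutions are studied in \cite{BPW}. For power-law data which vanish on one side, the exponent $4/m$ is known from the waiting time phenomenon \cite{DGG}, and formal small-time asymptotics are given in \cite{BKL}. The recent uniqueness theorem of Taranets and Chugunova \cite{TC} holds in a class which excludes the lifting of a zero.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec-results} contains the theorems and Section~\ref{sec-proofs} their proofs. The Appendix shows that for $m\ge4$ no solution satisfying the energy inequality lifts a cone in finite time.

\section{Statement of the results}\label{sec-results}

If $m\beta\ge4$, there is no self-similar lifting, since $h(0,1)=\mu^{-\beta}h(0,\mu^{4-m\beta})\to0$ as $\mu\to\infty$. If $m\beta<4$, we write
\[
 h(x,t)=\ell(t)^\beta f\big(x/\ell(t)\big),\qquad \ell(t)=\big((4-m\beta)t\big)^{\frac1{4-m\beta}}.
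\]
Then Definition~\ref{def-lift} asks for a positive solution of
\begin{equation}\label{ode}
 (f^mf''')'=yf'-\beta f
\end{equation}
on $\R$ with $f(y)/\hin(y)\to1$ as $|y|\to\infty$. Equation \eqref{ode} is invariant under
\begin{equation}\label{scaling}
 f\mapsto\mu^{4/m}f(\cdot/\mu),\qquad\mu>0.
\end{equation}
For even profiles we may therefore normalize
\begin{equation}\label{init}
 f(0)=1,\quad f'(0)=0,\quad f''(0)=\kappa,\quad f'''(0)=0.
\end{equation}

Our main result classifies the even self-similar lifting solutions for all locally Lipschitz data $a|x|^\beta$. The case $\beta=1$ answers the uniqueness question of \cite{CKV} in its full range $m\in(0,4]$.

\begin{theorem}[Existence and uniqueness]\label{thm-main}
Let $a>0$.
\begin{enumerate}
\item Let $m>0$ and $\beta\ge1$. An even self-similar lifting solution with initial data $a|x|^\beta$ exists if and only if $\beta<\min\{2,4/m\}$. In this case there is exactly one.
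\item Let $m=4$. There is exactly one $b>0$ for which \eqref{tfe} has a solution $h=e^{bt}f(e^{-bt}x)$, $t\in\R$, with $f$ smooth, positive, even and $f(y)/|y|\to a$. This solution is unique up to a translation in time.
\end{enumerate}
\end{theorem}

For $\beta<1$ the initial data have a cusp. We set
\begin{equation}\label{jbeta}
 j_\beta:=\begin{cases}
 \dfrac{\beta(2-\beta)}{12}&\text{if }1\le\beta<2,\\[1.5ex]
 \dfrac{1-\beta}2+\dfrac{(7\beta-5)_+}{40}&\text{if }\frac12<\beta<1,
 \end{cases}
 \qquad m_\beta:=\frac{2-\beta}{3j_\beta}.
\end{equation}
Thus $m_\beta>2$ always, and $m_\beta=4/\beta$ for $\beta\ge1$. For cusps, $m_\beta\ge3$ if $\beta\ge\frac57$, and $m_\beta\ge4$ if $\beta\ge\frac{25}{29}$.

\begin{theorem}[Cusps]\label{thm-cusp}
Let $\frac12<\beta<1$ and $a>0$. An even self-similar lifting solution with initial data $a|x|^\beta$ exists if $0<m\le3+1/\beta$. There is at most one if $0<m\le m_\beta$.
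\end{theorem}

\begin{corollary}[The range of exponents]\label{cor-range}
Let $m\in(0,4]$ and $\beta>\frac12$. The data $a|x|^\beta$ admit an even self-similar lifting solution if and only if $\beta<\min\{2,4/m\}$.
\end{corollary}

Without symmetry, a new threshold appears.

\begin{theorem}[Cones with unequal slopes]\label{thm-asym}
Let $\hin(x)=a_+x_++a_-x_-$.
\begin{enumerate}
\item If $\frac12\le m<4$, a self-similar lifting solution exists for all $a_\pm>0$. Its profile satisfies $\int_\R f^m(f''')^2<\infty$ and $(f-\hin)'\in L^2(\R)$.
\item If $0<m<\frac12$, there is $\delta_m>0$ such that no self-similar lifting solution exists when $0<a_+/a_-<\delta_m$.
\end{enumerate}
\end{theorem}

\textbf{Strategy of the proof.} For even profiles we shoot in $\kappa$, using invariant regions and an energy formula which extend those of \cite{CKV} to general $\beta$. The obstacle to uniqueness is that the flux $J=f^mf'''$ can change sign. Where $J>0$, raising $f$ increases the mobility and so lowers $f'''=J/f^m$, which works against an ordering of solutions. We combine two energy formulas into a pointwise inequality (Lemma~\ref{lem-quad}) and deduce that $J\le j_\beta\,yf$. With this bound, the difference of two profiles would have to grow quadratically, which is impossible. Theorem~\ref{thm-asym} uses the Leray--Schauder degree and the entropies of \cite{BF,BBD,BP}. Its threshold $m=\frac12$ comes from the integrability of $f^{-m}$ at a quadratic zero. The same exponent is known from the forced rupture result in \cite{BBD}.

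\medskip
\textbf{Discussion.} For $m\ge3$, it is asked in \cite{CKV} whether the data $|x|^\beta$ with $\beta(m-3)<1$, which become positive by the results of \cite{BBD}, can be lifted self-similarly. For $\beta>\frac12$ the answer is now complete. If $3\le m\le4$, this is possible exactly when $\beta<4/m$. If $4<m<5$, it is always possible. For $m=3$, Theorem~\ref{thm-main} also shows that the symmetric problem solved numerically in \cite{HLES} determines a single bridge velocity.

We do not settle the following questions: uniqueness for cusps with $m>m_\beta$, existence for cusps with $3+1/\beta<m<4/\beta$, and uniqueness among profiles which are not even. We make no claim of uniqueness among all weak solutions when $m<4$.

\section{Proof of the results}\label{sec-proofs}

\subsection{Reformulation of the problem and invariant regions}

Unless stated otherwise, $m>0$, $\frac12<\beta<2$ and $\gamma:=\beta+1$. Let $f$ solve \eqref{ode}, \eqref{init} on its maximal interval of positivity in $[0,\infty)$, and let $F(y):=\int_0^yf$. Integrating \eqref{ode} once, we obtain
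\begin{equation}\label{flux}
 J:=f^mf'''=yf-\gamma F,\qquad J'=yf'-\beta f,\qquad J''=yf''-(\beta-1)f'.
\end{equation}
Hence $X:=(J,J',J'',f'')$ solves the linear system
\begin{equation}\label{system}
 J'''=yf^{-m}J+(2-\beta)f'',\qquad (f'')'=f^{-m}J,\qquad X(0)=(0,-\beta,0,\kappa).
\end{equation}
Let $\Sigma_\pm:=\pm(0,\infty)^4$. We write $I_\pm$ for the set of $\kappa$ such that $X$ enters $\Sigma_\pm$, and $I_0:=\R\setminus(I_+\cup I_-)$.

\begin{lemma}[Invariant regions and shooting]\label{lem-shoot}
If $X(y_0)\in\overline{\Sigma_\pm}$ for some $y_0\ge0$, then $X(y)\in\Sigma_\pm$ for all $y>y_0$. The set $I_0$ is a non-empty subset of $(0,\infty)$. It contains every $\kappa$ for which $f$ is global and $f=o(y^2)$.
\end{lemma}

\begin{proof}
The coefficients of \eqref{system} are non-negative, and they couple the components in the cycle $f''\to J''\to J'\to J\to f''$. Moreover $X$ never vanishes, since $X(0)\ne0$. This gives the first assertion. In $\Sigma_\pm$ the function $\pm f''$ is positive and increasing, which gives the last one.

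The sets $I_\pm$ are open and disjoint, and $(-\infty,0]\subset I_-$. As $\kappa\to\infty$, the function $\varphi(x)=f(x/\sqrt\kappa)$, which solves $\varphi^m\varphi'''=\kappa^{-2}(x\varphi-\gamma\int_0^x\varphi)$, converges to $1+x^2/2$ in $C^3_{\rm loc}$. Therefore
\[
 \sqrt\kappa\,J(x/\sqrt\kappa)\to-\beta x+\tfrac{2-\beta}6x^3\qquad\text{in }C^2_{\rm loc}.
\]
Evaluating at a large fixed $x$, we see that all large $\kappa$ lie in $I_+$. Since $\R$ is connected, $I_0\neq\emptyset$.
\end{proof}

We shall use the scale-invariant quantities
\[
 W:=\frac{yf'}f,\qquad P:=\frac{y^2f''}f,\qquad j:=\frac J{yf},\qquad M:=1-\frac F{yf}.
\]
They satisfy $j=\gamma M-\beta$ and $J'=(W-\beta)f$, as well as
\begin{equation}\label{scaled}
 yW'=P+W(1-W),\qquad yj'=W-\beta-j(1+W).
\end{equation}
For $\kappa\in I_0$ we have $X\notin\overline{\Sigma_+}$. By \eqref{flux}, this means that
\begin{equation}\label{T}
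 J\ge0\ \text{ and }\ W\ge\beta\qquad\Longrightarrow\qquad P<(\beta-1)_+W.
\end{equation}

\subsection{Energy formulas and a bound on the flux}

For $\beta=1$, the first of the following formulas is Energy Formula~I of \cite{CKV}.

\begin{lemma}[Energy formulas]\label{lem-energy}
The functions
\[
 E:=Jf''+\beta ff'-\tfrac12y(f')^2,\qquad H:=J'f''-\tfrac12Jf'''+\tfrac{\beta-1}2(f')^2
\]
satisfy
\[
 E'=f^m(f''')^2+(\beta-\tfrac12)(f')^2,\qquad H'=y(f'')^2+\tfrac m2f^{m-1}f'(f''')^2.
\]
\end{lemma}

\begin{proof}
Differentiate, using \eqref{flux} and $(Jf''')'=(J^2f^{-m})'=2J'f'''-mf^{m-1}f'(f''')^2$.
\end{proof}

\begin{lemma}[First bounds]\label{lem-first}
If $\kappa\in I_0$, then $f$ is global. For all $y>0$ we have $0<W<4$, $0<M<\frac45$ and $-\beta<j<1$.
\end{lemma}

\begin{proof}
Since $\kappa>0$, we have $0<W<4$ for small $y>0$, and $E>0$ for all $y>0$. At a first positive zero of $f'$ we would have $f''\le0$ and $E=Jf''>0$. Then $J,f''<0$, and $X\in\Sigma_-$ by \eqref{flux}. Thus $f'>0$ and $f\ge1$, so that $f'''=f^{-m}(yf-\gamma F)$ can be solved globally.

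At a first point with $W=4$, \eqref{scaled} gives $P\ge12$. There $0<yE/f^2=jP+4\beta-8$, so $j>0$, which contradicts \eqref{T}. Finally, $0<W<4$ implies $yf/5<F<yf$.
\end{proof}

The next inequality combines $E$ and $H$ in such a way that the dissipation $f^m(f''')^2$ cancels.

\begin{lemma}[A pointwise inequality]\label{lem-quad}
Let $\kappa\in I_0$, and let $k\in\R$ satisfy $c_k:=2\beta-\frac54-k(k+1)\ge0$. Then, for all $y>0$,
\begin{equation}\label{quad}
 \Big(\frac j2+W-\beta\Big)P+\frac{3\beta}2W+\Big(\frac\beta2-\frac54-k\Big)W^2\ \ge\ 3\big(W-(k+2)M\big)^2+3c_kM^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal E:=\frac32E+yH-Jf''-ky(f')^2$. Then $\mathcal E(0)=0$ and
\[
 \mathcal E=(\tfrac12J+yJ')f''+\tfrac{3\beta}2ff'+(\tfrac\beta2-\tfrac54-k)y(f')^2-\tfrac12yf^m(f''')^2.
\]
In particular, $y\mathcal E/f^2$ is at most the left-hand side of \eqref{quad}. Lemma~\ref{lem-energy} and $f'\ge0$ give
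\[
 \mathcal E'=(2\beta-\tfrac54)(f')^2+yH'-k\big(y(f')^2\big)'\ \ge\ (yf''-kf')^2+c_k(f')^2.
\]
We integrate and apply the inequality $\int_0^y\psi^2\ge3y^{-3}(\int_0^yt\psi\,dt)^2$ to both squares. Since
\[
 \int_0^ytf'\,dt=Myf,\qquad\int_0^yt(tf''-kf')\,dt=\big(W-(k+2)M\big)yf,
\]
this yields \eqref{quad}.
\end{proof}

\begin{proposition}[Bound on the flux]\label{prp-flux}
If $\kappa\in I_0$, then $J\le j_\beta\,yf$ for all $y>0$.
\end{proposition}

\begin{proof}
\emph{Case 1: $1\le\beta<2$.} Since $j\to-\beta$ as $y\to0$, it suffices to exclude a first point with $j=j_\beta$. At such a point $j'\ge0$, so $W>\beta$ by \eqref{scaled} and $P<(\beta-1)W$ by \eqref{T}. We insert this bound and $j=\gamma M-\beta$ into \eqref{quad}, with $k=\frac12$ and $c_k=2(\beta-1)$. Writing $e:=2-\beta\in(0,1]$, we obtain
\[
 0\le\frac{3\beta e}2W-\frac{11+6e}4W^2+\frac{29+\beta^2}2WM-\frac{99-24e}4M^2.
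\]
At this point $M=\beta(12+e)/(12\gamma)$, so the first term equals $\frac{18e\gamma}{12+e}WM$. The right-hand side thus becomes a quadratic form in $(W,M)$ whose mixed coefficient is
\[
 B=\frac{29+\beta^2}2+\frac{18e\gamma}{12+e}=\frac{33+5e}2-de^2,\qquad d:=\frac{33-e}{2(12+e)}.
\]
Its discriminant is
\[
 B^2-\frac{(11+6e)(99-24e)}4=e^2\Big(\frac{169}4-(33+5e)d+d^2e^2\Big).
\]
For $e\in(0,1]$ we have $(33+5e)(33-e)\ge90(12+e)$ and $0<d\le\frac{11}8$. The last bracket is therefore less than $\frac{169}4-45+2<0$. Hence the form is negative definite, which contradicts $M>0$.

\medskip
\emph{Case 2: $\frac12<\beta<1$.} Let $J(y_1)>0$, and let $\tau\in(0,y_1)$ be the last zero of $J$ before $y_1$. At $\tau$ we have $M=\beta/\gamma$, $W\ge\beta$ and, by \eqref{T}, $P<0$. Choose $k=\sqrt{2\beta-1}-\frac12\in(-\frac12,\frac12)$, so that $c_k=0$ and $\beta=\frac58+\frac12k(k+1)$. Dividing \eqref{quad} by $M^2$, we find that $\rho:=W(\tau)/M(\tau)$ satisfies
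\[
 0\le q(\rho):=\tfrac32\gamma\rho+(\tfrac\beta2-\tfrac54-k)\rho^2-3(\rho-k-2)^2.
\]
The polynomial $q$ is concave, and
\[
 q(\tfrac{12}5)=\tfrac3{100}(8k^2-4k-1),\qquad q'(\tfrac{12}5)=\tfrac{39}{10}\beta+\tfrac65k-\tfrac{69}{10}<-2.
\]
If $k\ge0$, then $q(\frac{12}5)<0$ and hence $\rho<\frac{12}5$. If $k<0$, then $\beta<\frac58$ and $q(\frac{12}5)<\frac9{100}$. In that case $\rho<\frac{13}5<\gamma/\beta$, that is, $W(\tau)<1$. In both cases
\[
 W(\tau)-1\le\omega:=\frac{(7\beta-5)_+}{5\gamma}.
\]

Now let $g:=yf'-f=(W-1)f$. On $[\tau,y_1]$, \eqref{T} shows that $g'=yf''<0$ wherever $g\ge0$. Thus $g\le\omega f(\tau)$ on $[\tau,y_1]$, and the subset where $g>0$ is empty or an interval starting at $\tau$. The function $yf-2F=(2M-1)yf$ has derivative $g$ and is negative at $\tau$. On the interval where $g>0$ the quotient $f/y$ increases, and so
\[
 2M-1\le\frac{\omega f(\tau)(y-\tau)}{y^2f(\tau)/\tau}\le\frac\omega4 .
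\]
On the rest of $[\tau,y_1]$, $yf-2F$ is non-increasing and $yf$ increases, so this bound persists. We conclude that $j(y_1)\le\gamma(\frac12+\frac\omega8)-\beta=j_\beta$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}[Comparison argument]\label{prp-unique}
If $m\le m_\beta$, then $I_0$ consists of a single point.
\end{proposition}

\begin{proof}
Suppose that $\kappa_1<\kappa_2$ belong to $I_0$, with solutions $f_1,f_2$. Let
\[
 v:=f_2-f_1,\qquad V:=F_2-F_1,\qquad A:=yv-3V.
\]
Then $A'=yv'-2v$, $A''=yv''-v'$ and $A'''=yv'''$. In particular $A(0)=A'(0)=A''(0)=0$. Since $J_2-J_1=yv-\gamma V$, we have
\begin{equation}\label{diff}
 f_1^mv'''=\frac\gamma3A+\frac{2-\beta}3yv-J_2\Big(1-\frac{f_1^m}{f_2^m}\Big).
\end{equation}
Let $(0,Y)$ be the maximal interval of this form on which $v>0$. It is non-empty because $\kappa_2>\kappa_1$. On this interval, since $m_\beta\ge\max\{m,1\}$,
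\[
 0\le1-(f_1/f_2)^m\le1-(f_1/f_2)^{m_\beta}\le m_\beta\,v/f_2 .
\]
By Proposition~\ref{prp-flux}, the subtracted term in \eqref{diff} is thus at most $m_\beta j_\beta yv=\frac{2-\beta}3yv$. Consequently
\[
 A'''\ge\tfrac\gamma3\,yf_1^{-m}A\qquad\text{on }(0,Y).
\]
Integrating three times and applying Gronwall's lemma to the negative part of $A$, we get $A\ge0$. Then $A'''\ge0$, and so $A'\ge0$. Since $(v/y^2)'=A'/y^3$, it follows that $v\ge\frac12(\kappa_2-\kappa_1)y^2$ on $(0,Y)$. Hence $Y=\infty$ and $F_2\ge cy^3$ with $c>0$.

On the other hand, $m_\beta>1$ gives $j_\beta<(2-\beta)/3$. Therefore
\[
 \frac{yF_2'}{F_2}=\frac\gamma{1-j_2}\le\frac\gamma{1-j_\beta}<3,
\]
which is a contradiction.
\end{proof}

\subsection{Behavior for large $y$}

In this subsection $\kappa\in I_0$ and $\eps(y):=f(y)^m/y^4$. We first show that $f$ has the required growth as soon as $\eps$ becomes small.

\begin{lemma}[A criterion for power growth]\label{lem-power}
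Let $m\beta<4$ and $\liminf_{y\to\infty}\eps=0$. Then $f(y)/y^\beta$ has a positive finite limit as $y\to\infty$.
\end{lemma}

\begin{proof}
We claim that $|j|\le C\eps^{1/3}$. By \eqref{scaled} and Lemma~\ref{lem-first}, $|yj'|\le C_1$ for some $C_1\ge1$. Fix $y_0>0$ with $j(y_0)\neq0$, and let $\delta:=|j(y_0)|/(2C_1)\le1$. On $[y_0,(1+\delta)y_0]$ we have
\[
 |j|\ge\tfrac12|j(y_0)|,\qquad f(y_0)\le f\le16f(y_0),\qquad 0<f'\le64f(y_0)/y_0.
\]
On this interval, therefore,
\[
 |f'''|=|j|yf^{1-m}\ge\frac{c\,|j(y_0)|f(y_0)}{\eps(y_0)y_0^3}.
\]
The second difference of $f'$ with step $\delta y_0/2$ equals $(\delta y_0/2)^2f'''$ at an intermediate point. Comparing with the bound on $f'$, we obtain $\delta^2|j(y_0)|\le C\eps(y_0)$. This proves the claim.

By Lemma~\ref{lem-first}, $\tilde\eps:=(F/y)^m/y^4$ is comparable to $\eps$, and $1-j\ge\gamma/5$. Moreover
\[
 \frac{y\tilde\eps'}{\tilde\eps}=m\beta-4+\frac{m\gamma j}{1-j}\le m\beta-4+C\tilde\eps^{1/3}.
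\]
Once $\tilde\eps$ is small enough, it thus decays like a negative power of $y$, and so does $j$. Since $y\big(\log(F/y^\gamma)\big)'=\gamma j/(1-j)$, the quotient $F/y^\gamma$ has a positive finite limit. The assertion follows from $f=\gamma F/((1-j)y)$.
\end{proof}

We need the stationary form of the entropy identities of \cite{BF,BBD,BP}. The parameter $\lambda$ will be used in Section~\ref{sec-asym}.

\begin{lemma}[Entropy formula]\label{lem-entropy}
Let $f>0$ solve $(f^mf''')'=\lambda(yf'-\beta f)$, and let $\theta\in\R$ with $n:=m-\theta-1\ne0$. Then
\[
 S:=f^\theta f'''+(m-\theta)\Big(f^{\theta-1}f'f''-\frac{\theta-1}3f^{\theta-2}(f')^3\Big)+\frac\lambda n\,yf^{-n}
\]
satisfies $S'=(m-\theta)D+\lambda(\frac1n-\beta)f^{-n}$, where
\[
 D:=f^{\theta-1}(f'')^2+\tfrac13(\theta-1)(2-\theta)f^{\theta-3}(f')^4.
\]
\end{lemma}

\begin{proof}
Multiplying the equation by $f^{\theta-m}$, we get
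\[
 (f^\theta f''')'+(m-\theta)f^{\theta-1}f'f'''=\lambda\big(-\tfrac1n(yf^{-n})'+(\tfrac1n-\beta)f^{-n}\big).
\]
Now use $f^{\theta-1}f'f'''=\big(f^{\theta-1}f'f''-\frac{\theta-1}3f^{\theta-2}(f')^3\big)'-D$.
\end{proof}

\begin{lemma}[Exclusion of fast growth]\label{lem-fast}
Let $\bar\beta:=\max\{\beta,1\}$. Assume either that $m\bar\beta<4$, or that $\beta<1$ and $4\le m\le3+1/\beta$. Then $\liminf_{y\to\infty}\eps=0$.
\end{lemma}

\begin{proof}
Otherwise $f\ge cy^{4/m}$ for large $y$. Fix $\sigma\in(\beta,4/m)$, so that $f/y^\sigma\to\infty$. We call $y>1$ a \emph{record point} if $f(t)/t^\sigma\le f(y)/y^\sigma$ for all $t\in[1,y]$. There are arbitrarily large record points. At each of them $W\ge\sigma$ and $F(y)\le F(1)+yf(y)/(\sigma+1)$. Hence, at all large record points, $J>0$ and, by \eqref{T},
\begin{equation}\label{record}
 P<(\bar\beta-1)W.
\end{equation}

\emph{Case 1: $m\bar\beta<4$.} We take $\sigma\in(\bar\beta,\min\{2,4/m\})$. Starting from a large record point, all subsequent points are record points as long as $W\ge\sigma$. By \eqref{scaled} and \eqref{record}, they satisfy $yW'\le-\sigma(\sigma-\bar\beta)$. Thus there are arbitrarily large record points $y$ with $W(y)=\sigma$.

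For such a point let $K:=f(y)/y^\sigma$, $\varphi(t):=Kt^\sigma$ and $\psi:=\varphi-f$. Then $\psi\ge0$ on $[1,y]$ and $\psi(y)=\psi'(y)=0$. Since $t\varphi''$ is concave, two integrations by parts give $\int_1^yt\varphi''\psi''\,dt\le CK^2$, with $C$ independent of $y$. Using $(f'')^2\ge(\varphi'')^2-2\varphi''\psi''$ and Lemma~\ref{lem-energy}, we obtain
\[
 H(y)\ge H(1)+\int_1^yt(f'')^2\,dt\ge\tfrac12\sigma^2(\sigma-1)K^2y^{2\sigma-2}-CK^2.
\]
On the other hand, the definition of $H$ and \eqref{record} yield
\[
 H(y)\le\frac{f^2}{y^2}\Big((\sigma-\beta)P+\frac{\beta-1}2\sigma^2\Big)\le(\bar\beta-1)\sigma\big(\tfrac32\sigma-\bar\beta\big)K^2y^{2\sigma-2}.
\]
These bounds are incompatible for large $y$, because $\sigma>1$ and
\[
 \tfrac12\sigma^2(\sigma-1)-(\bar\beta-1)\sigma\big(\tfrac32\sigma-\bar\beta\big)=\tfrac12\sigma(\sigma-\bar\beta)(\sigma-2\bar\beta+2)>0.
\]

\emph{Case 2: $\beta<1$ and $4\le m\le3+1/\beta$.} We use Lemma~\ref{lem-entropy} with $\lambda=1$ and $\theta=2$. Then $S(0)=0$ and
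\[
 S'=(m-2)f(f'')^2+\big(\tfrac1{m-3}-\beta\big)f^{3-m},
\]
so $S$ is positive and non-decreasing for $y>0$. At large record points $f''<0$, and hence
\[
 S\le\big(j+\tfrac1{m-3}\big)yf^{3-m}\le2yf^{3-m}.
\]
If $m>4$, the right-hand side is $O(y^{12/m-3})$ and tends to zero, a contradiction. If $m=4$, it is bounded, so $S$ is bounded and $\int_0^\infty f^{-1}<\infty$. As $f$ is increasing, this forces $y/f\to0$, and we reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-cusp} and of Corollary~\ref{cor-range}]
Let $\frac12<\beta<2$ and $m\beta<4$. In the stated existence ranges, Lemmas~\ref{lem-shoot}, \ref{lem-fast} and \ref{lem-power} give an even profile for some $a>0$. The scaling \eqref{scaling} multiplies $a$ by $\mu^{4/m-\beta}$, so each $a>0$ is attained for exactly one $\mu$. Conversely, every even profile, normalized by \eqref{init}, has $\kappa\in I_0$ by Lemma~\ref{lem-shoot}. Uniqueness for $m\le m_\beta$ thus follows from Proposition~\ref{prp-unique}. Recall that $m_\beta=4/\beta$ for $\beta\ge1$.

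The case $m\beta\ge4$ was excluded in Section~\ref{sec-results}. Now let $\beta\ge2$ and $m\beta<4$, and suppose that $f$ is an even profile satisfying \eqref{init}. The identities \eqref{flux} and \eqref{system} remain valid. As long as $J\le0$, the function $f'$ is concave with $f'(0)=0$. Then $yf'\le2(f-1)$, and so $J'\le-2$. Hence $J<0$ for all $y>0$ and $f\le1+\kappa y^2/2$, which excludes $\beta>2$.

If $\beta=2$, then $m<2$ and $J'''=yf^{-m}J<0$. This gives $J\le-cy^2$ for large $y$. Moreover, a bound $J\le-cy^p$ with $p\ge2$ implies $J'''\le-c'y^{p+1-2m}$ and hence $J\le-c''y^{p+4-2m}$ for large $y$. Iterating, we contradict $J\ge-3F\ge-Cy^3$. This completes the proofs of Theorem~\ref{thm-main}(i) and Theorem~\ref{thm-cusp}, which together imply Corollary~\ref{cor-range}.

Finally, let $m=4$ and $\beta=1$. By \cite[Theorem~2.1(ii)]{CKV}, there is a global positive solution $f_*$ of \eqref{ode}, \eqref{init} with $f_*(y)/y\to a_*$ for some $a_*>0$. Since $m_1=4$, Proposition~\ref{prp-unique} shows that it is the only one with linear growth. A profile $f$ as in Theorem~\ref{thm-main}(ii) solves $(f^4f''')'=b(yf'-f)$. Therefore $f(y)=\mu f_*(b^{1/4}y/\mu)$ with $\mu=f(0)$, and its slope at infinity is $b^{1/4}a_*$. Thus $b=(a/a_*)^4$, and a change of $\mu$ is a translation in time.
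\end{proof}

\subsection{Cones with unequal slopes}\label{sec-asym}

In this subsection $0<m<4$, $\beta=1$, $\hin(y)=a_+y_++a_-y_-$ and $\bar a:=a_++a_-$. We write
\[
 u:=f-\hin,\qquad g:=yf'-f=yu'-u,\qquad J:=f^mf'''.
\]
For $\lambda\in[0,1]$ and $L<\infty$, let $(P_{\lambda,L})$ be the problem
\[
 J'=\lambda g\ \text{ and }\ f>0\ \text{ on }[-L,L],\qquad u(\pm L)=f''(\pm L)=0.
\]
For $\lambda=0$ its only solution is affine. By $(P_{1,\infty})$ we mean the problem $J'=g$, $f>0$ on $\R$, with $f/\hin\to1$ as $|y|\to\infty$. As in Energy Formula~II of \cite{CKV}, we have for $y\neq0$
\begin{equation}\label{E2}
 E_2:=Jf''-\frac\lambda{2y}g^2,\qquad E_2'=f^m(f''')^2+\frac\lambda{2y^2}g^2.
\end{equation}

\begin{lemma}[A priori estimates]\label{lem-apriori}
Let $f$ solve $(P_{\lambda,L})$ with $\lambda>0$ and $L\le\infty$, and let $\eta:=f(0)$. Then $yE_2\le0$ and
\begin{equation}\label{apriori}
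 \frac1\lambda\int_{-L}^LJ^2f^{-m}+\frac12\int_{-L}^L(u')^2\le\bar a\eta,\qquad|u(y)-\eta|\le\sqrt{2\bar a\eta|y|}.
\end{equation}
Moreover $\eta\le2\bar aL$, and if $\lambda=1$ then $\eta^{4-m}\le C(m)\bar a^4$.
\end{lemma}

\begin{proof}
If $L<\infty$, then $yE_2\le0$ follows from $f''(\pm L)=0$ and \eqref{E2}. Let $L=\infty$. If $E_2(y_1)>0$ for some $y_1>0$, then $f''f'''>0$ on $[y_1,\infty)$. So $|f''|$ increases, contrary to the linear growth of $f$. Hence $E_2\le0$ for $y>0$, and $\int_1^\infty g^2/t^2\,dt<\infty$. Since $u/y=-\int_y^\infty g/t^2\,dt$, we get $u^2/y\le\int_y^\infty g^2/t^2\,dt\to0$. The half-line $y<0$ is treated by reflection.

The function
\[
 E_2+\frac{\lambda u^2}{2y}=Jf''+\lambda\big(uu'-\tfrac12y(u')^2\big)
\]
has derivative $J^2f^{-m}+\frac\lambda2(u')^2$ for $y\ne0$, and it jumps by $-\lambda\bar a\eta$ at $y=0$. Integrating gives the first inequality in \eqref{apriori}. The second follows by Cauchy--Schwarz. For $L<\infty$, its value at $y=L$ gives $\eta\le2\bar aL$.

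Let $\lambda=1$ and $r_0:=\eta/(72\bar a)<L$. On $[-r_0,r_0]$ we have $|u-\eta|\le\eta/6$ and $f\le2\eta$. Since $J'=(yu)'-2u$, for $0<r\le r_0$ we obtain
\[
 J(r)-J(-r)=r\big(u(r)+u(-r)\big)-2\int_{-r}^ru\le-r\eta.
\]
Thus $\int_{-r_0}^{r_0}J^2\ge\eta^2r_0^3/6$, and \eqref{apriori} yields $\eta^{4-m}\le C(m)\bar a^4$.
\end{proof}

Consider a sequence of solutions $f_i$ of $(P_{\lambda_i,L_i})$ with $\lambda_i>0$ and $\bar a$ bounded, where either $L_i$ is fixed and finite, or $\lambda_i=1$ and $L_i\to\infty$. Lemma~\ref{lem-apriori} bounds $f_i$ locally in $H^1$ and $J_i$ locally in $L^2$. In addition,
\[
 J_i(y)=J_i(0)+\lambda_i\Big(yf_i-2\int_0^yf_i\Big).
\]
Along a subsequence, therefore,
\begin{equation}\label{conv}
 \lambda_i\to\lambda,\qquad f_i\to f\ge0\ \text{ and }\ J_i\to J\ \text{ locally uniformly}.
\end{equation}
The limit satisfies the second inequality in \eqref{apriori}. On compact subsets of $\{f>0\}$ the convergence holds in $C^3$, because $f_i'''=J_if_i^{-m}$.

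\begin{lemma}[No touch-down]\label{lem-positive}
Let $\frac12\le m<4$, and let $a_\pm>0$ be fixed. Then the limit $f$ in \eqref{conv} is positive.
\end{lemma}

\begin{proof}
Let $L:=\lim L_i$. If $L<\infty$, put $R:=L$. Otherwise choose $R$ so large that $f>0$ for $|y|\ge R$, which is possible by \eqref{apriori}. Suppose that $f$ has a zero in $(-R,R)$. After a reflection, we may assume that its largest zero $y_0$ is non-negative.

\emph{Step 1: $J(y_0)=0$.} Otherwise, for large $i$, $f_i'''$ has a fixed sign in a fixed neighborhood of $y_0$. There the functions $f_i'$ are convex or concave, and bounded in $L^2$. Hence $f_i''$ is bounded in a smaller neighborhood. It follows that $f\le C(y-y_0)^2$. Since $m\ge\frac12$, Fatou's lemma gives $\int J_i^2f_i^{-m}\to\infty$, contrary to \eqref{apriori}.

\emph{Step 2: $f'(y)\to0$ as $y\downarrow y_0$.} We apply Lemma~\ref{lem-entropy} to $f_i$, with $\theta\in(\max\{1,m-2\},2)$ and $\theta\notin\{m,m-1\}$. Then $n<1$, and the values $S_i(\pm R)$ are bounded. If $n<0$, the term $f_i^{-n}$ is bounded. If $0<n<1$, both terms of $S_i'$ are non-negative. In either case $\int_{-R}^RD_i$ is bounded.

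By Fatou's lemma, $f^{\theta-1}(f'')^2$ and $f^{\theta-3}(f')^4$ are integrable on $(y_0,R)$. So is
\[
 (f')^2f''=\big(f^{\frac{\theta-3}2}(f')^2\big)\big(f^{\frac{\theta-1}2}f''\big)f^{2-\theta}.
\]
Thus $f'$ has a finite limit as $y\downarrow y_0$. This limit is zero, because $(y-y_0)^{\theta-3}$ is not integrable at $y_0$.

\emph{Step 3: Conclusion.} On $(y_0,L)$ the function $E_2$ is non-positive and non-decreasing. If it vanished identically, then $f'''=0$ and $f=c(y-y_0)^2$ with $c>0$. This contradicts $f''(L)=0$ if $L<\infty$, and \eqref{apriori} if $L=\infty$. Hence $E_2\le-c<0$ in a right neighborhood of $y_0$.

By Step~2 we have $g^2/y\to0$ as $y\downarrow y_0$, also when $y_0=0$. Therefore $Jf''<0$ near $y_0$. In particular $f''$ has a fixed sign there, and by Step~2 this sign is positive. Then $g'=yf''>0$, so $g>0$, and Step~1 gives $J\ge0$. This contradicts $Jf''<0$.
\end{proof}

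\begin{proof}[Proof of Theorem~\ref{thm-asym}]
(i) Fix $L<\infty$. For positive $\varphi\in C([-L,L])$, let $f=T_\lambda\varphi$ be the solution of
\[
 \varphi^mf'''=c+\lambda\Big(y\varphi-2\int_0^y\varphi\Big),\qquad f(\pm L)=\hin(\pm L),\quad f''(\pm L)=0,
\]
where the constant $c$ is determined by $\int_{-L}^Lf'''=0$. The fixed points of $T_\lambda$ are the solutions of $(P_{\lambda,L})$. By \eqref{conv} and Lemma~\ref{lem-positive}, there is $K$ such that, for all $\lambda\in[0,1]$, they lie in the open set $\Omega:=\{1/K<\varphi<K\}$.

The map $(\lambda,\varphi)\mapsto T_\lambda\varphi$ is continuous and compact on $[0,1]\times\overline\Omega$, and $T_0$ is constant with value in $\Omega$. Hence $I-T_1$ has Leray--Schauder degree one on $\Omega$, and $(P_{1,L})$ has a solution. Letting $L\to\infty$ and using Lemma~\ref{lem-positive} again, we obtain a positive solution on $\R$. By \eqref{apriori} it has the required behavior at infinity and the stated integrability.

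\medskip
(ii) Suppose that the assertion fails. Using \eqref{scaling}, we find solutions $f_i$ of $(P_{1,\infty})$ with $a_-=1$ and $a_+\to0$. We may assume \eqref{conv}. The limit then satisfies
\begin{equation}\label{limit}
 |f(y)-y_--f(0)|\le\sqrt{2f(0)|y|}.
\end{equation}

We first show that $f\in C^2(\R)$, working in a fixed compact interval. Suppose that $|f_i''|\ge\delta$ on a closed subinterval $I$. Then $f_i\ge\frac\delta2\operatorname{dist}(\cdot,Z)^2$ on $I$, where $Z$ is the minimum point of $f_i$ on $I$ in the convex case, and $Z=\partial I$ in the concave case. Since $m<\frac12$,
\[
 \int_I|f_i'''|=\int_I|J_i|f_i^{-m}\le C\delta^{-m}|I|^{1-2m}.
\]
If $|f_i''(y_1)-f_i''(y_2)|=4\delta>0$, there is such an interval between $y_1$ and $y_2$ across which $f_i''$ changes by at least $\delta$. Thus $\delta^{1+m}\le C|y_1-y_2|^{1-2m}$. The functions $f_i''$ are therefore locally uniformly H\"older continuous, and $f\in C^2(\R)$.

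Write $J=yf-2F$, where now $F(y):=\int_0^yf-J(0)/2$. By \eqref{limit}, $f=O(y^{1/2})$ as $y\to+\infty$. Hence $F/y^2\to0$, and \eqref{apriori} gives $\int_1^\infty J^2y^{-m/2}\,dy<\infty$. Since $(F/y^2)'=J/y^3$, Cauchy--Schwarz yields
\[
 |F(y)|\le y^2\int_y^\infty\frac{|J|}{t^3}\,dt\le Cy^{\frac m4-\frac12}\to0.
\]
As $F$ is non-decreasing, $F\le0$ and $f\in L^1(0,\infty)$. In particular $J\ge0$ on $(0,\infty)$, so that $f'''\ge0$ wherever $y>0$ and $f>0$.

Suppose that $f''(y_1)>0$ for some $y_1>0$. On the maximal interval $[y_1,y_2)$ where $f''>0$, the function $f$ has at most one zero, so $f''$ is non-decreasing there. Then $y_2=\infty$ and $f$ grows at least quadratically, contrary to \eqref{limit}. Hence $f$ is concave on $(0,\infty)$. Being non-negative and integrable, it vanishes there. Now \eqref{limit} gives $f(y)=y_-$, which contradicts $f\in C^2(\R)$.
\end{proof}

\appendix
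\section{No lifting of cones for $m\ge4$}

It is conjectured in \cite{CKV} that for $m\ge4$ the cone is the only weak solution with conical initial data. We confirm this for solutions which satisfy the energy inequality. For stationary droplets, uniqueness under different hypotheses is proved in \cite{TC}. Let $\hin$ and $\bar a$ be as in Section~\ref{sec-asym}, and let $u:=h-\hin$. If $u$ decays at infinity, then $\frac12\int(h_x^2-h_{{\rm in},x}^2)=\frac12\int u_x^2-\bar a\,h(0,t)$. So \eqref{enineq} below is the usual energy inequality, with the infinite energy of the cone subtracted.

\begin{proposition}
Let $m\ge4$, and let $h\ge0$ be continuous on $\R\times[0,\infty)$ with $h(\cdot,0)=\hin$. Suppose that $h_t+(h^{m/2}G)_x=0$ in the sense of distributions, where $G=h^{m/2}h_{xxx}$ on $\{h>0\}$ and $G=0$ elsewhere, and that
\begin{equation}\label{enineq}
 \frac12\int_\R u_x^2(x,t)\,dx+\int_0^t\!\!\int_\R G^2\,dx\,ds\le\bar a\,h(0,t)\qquad\text{for all }t>0.
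\end{equation}
Then $h(\cdot,t)=\hin$ for all $t>0$.
\end{proposition}

\begin{proof}
By \eqref{enineq}, $u(\cdot,t)=0$ whenever $h(0,t)=0$. Suppose that $t_0:=\inf\{t:h(0,t)>0\}$ is finite. Then there are times $t\downarrow t_0$ with $\eta:=h(0,t)=\max_{s\le t}h(0,s)>0$, and $\eta\to0$ along these times.

Let $r:=\eta/(8\bar a)$. For $|x|\le r$ and $s\le t$, \eqref{enineq} gives $|u(x,s)-h(0,s)|\le\eta/2$. Hence $h(x,s)\le2\eta$ and $u(x,t)\ge\eta/2$ there. We test the equation on $[t_0,t]$ with $\varphi(x/r)$, where $\varphi\ge0$ is a fixed bump function supported in $(-1,1)$. By Cauchy--Schwarz and \eqref{enineq},
\[
 c\eta^2\le\int_\R u(x,t)\varphi(x/r)\,dx\le C\eta^{m/2}\,r^{-1}\big(r(t-t_0)\big)^{1/2}\eta^{1/2}.
\]
Thus $\eta^{4-m}\le C(t-t_0)$. For $m\ge4$ this is impossible as $t\downarrow t_0$.
\end{proof}

\end{document}
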